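\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Separation between\\ Deterministic CDCL and DPLL Solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Samar, Vinyals and Ganesh that a deterministic CDCL solver with VSIDS branching refutes the Ordering Principle $OP_n$ after learning an explicit sequence of $\binom{n}{2}-3$ clauses. The original proof works through ten implication graphs and then checks that none of them omits a relevant propagation. We show that every learned clause arises from one mechanism, which we analyze once. The solver, the sequence of clauses and the resulting exponential separation from DPLL are unchanged.
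\end{abstract}

\section{Introduction}

Clause learning~\cite{grasp} and conflict-driven branching~\cite{chaff} make CDCL solvers far more effective in practice than DPLL. Proof complexity accounts for part of this gap: DPLL produces tree-like resolution proofs, whereas CDCL with well-chosen decisions polynomially simulates general resolution~\cite{pd,aft}. An actual solver, however, must choose its own decisions. Resolution is not automatable unless $\mathsf{P}=\mathsf{NP}$~\cite{am}, and both VSIDS-like~\cite{pitfall} and ordered~\cite{mpr} branching can miss short proofs. An upper bound for a fixed heuristic therefore needs a separate argument.

The Ordering Principle is a natural test case. These formulas go back to Krishnamurthy~\cite{krish}. St{\aa}lmarck~\cite{stal} found polynomial-size resolution refutations for them, and Bonet and Galesi~\cite{bg} proved that tree-like refutations have exponential size. In experiments, their difficulty depends sharply on the VSIDS decay factor~\cite{elffers}.

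Samar, Vinyals and Ganesh~\cite{svg} recently determined every clause that one deterministic CDCL configuration learns on these formulas, and deduced an exponential separation from DPLL. Theirs is the only earlier proof that we know of. It follows the run through ten implication graphs, maintains an invariant on the scores, and uses an appendix to exclude other propagations, clause family by clause family.

In this paper we prove the same theorem with a single implication graph. View the variables $P_{i,j}$ as a table whose diagonal is false. Transitivity and antisymmetry then give one rule: \emph{if $P_{m,t}$ is true, the false entries of column $t$ are copied to column $m$}. We index each round by the clause that it shortens, rather than by the variables on which it branches. Every round then reaches the same kind of trail, and from there one or two copies produce the conflict. The 1UIP clause is read off from two disjoint paths.

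The theorem, the solver configuration and the pre-processor are due to~\cite{svg}. Our Sweep Lemma is a variant of their Focus Lemma, which in turn reflects the known relation between VSIDS and move-to-front branching~\cite{bf}. The underlying inference, which shortens the clause of one column using the clause of another, is that of St{\aa}lmarck's refutation~\cite{stal,bg}. Our contribution is the uniform analysis of the run. The only result we use without proof is the tree-like lower bound, and only in Corollary~\ref{cor:sep}.

\section{Preliminaries}

\subsection{Ordering Principle}

The formula $OP_n$ has a variable $P_{i,j}$, in \emph{row} $i$ and \emph{column} $j$, for all distinct $i,j\in\{1,\dots,n\}$. We let the diagonal entry $P_{j,j}$ stand for the constant false. It is not a variable, and it is dropped from any clause in which it appears. Define
\begin{align*}
A(i,j,k)&=\neg P_{i,j}\lor\neg P_{j,k}\lor P_{i,k} && (i\ne j,\ j\ne k),\\
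E(j,m)&=P_{1,j}\lor P_{2,j}\lor\dots\lor P_{m,j} && (j\le m\le n).
\end{align*}
We call the $A(i,j,k)$ \emph{order clauses}. They express transitivity when $i\ne k$ and antisymmetry when $i=k$. We call $E(j,m)$ a \emph{clause of column $j$}. The formula $OP_n$ consists of all order clauses and the non-minimality clauses $E(j,n)$. The clause written $C(j,k)$ in~\cite{svg} is our $E(j,k+1)$.

Note that an order clause can be unit only if one of its two negated variables is true, and falsified only if both are. Note also that the clauses of a column are nested.

\subsection{VSIDS}

Fix a decay factor $0<\delta\le 1/2$. Every variable starts with score $0$. After each conflict, all scores are multiplied by $\delta$, and then each variable of the learned clause gains $1$. The \emph{branching order} lists the variables by decreasing score, with ties broken by smaller column and then by smaller row.

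\subsection{CDCL Configuration}\label{sec:config}

We use the solver of~\cite{svg}, including the propagation conventions in the appendix of that paper.
\begin{itemize}
\item \textbf{Decisions.} When propagation is finished, the first unassigned variable in the branching order is set to false. This opens a new decision level.
\item \textbf{Propagation.} Unit clauses of the database enter the trail at level $0$. The literals of the trail are \emph{processed} in the order in which they were assigned, and those not yet processed are \emph{waiting}. To process $\ell$, the solver visits the clauses containing $\neg\ell$, in any order. Whenever such a clause is unit, its remaining literal is appended to the trail, with that clause as its \emph{reason}. Once a clause is falsified, there is a conflict and no further literal is processed. A conflict at level $0$ yields UNSAT.
\item \textbf{1UIP learning.} The implication graph has an edge to each propagated literal from the literals that falsify the rest of its reason, and an edge to the conflict from the literals that falsify the conflict clause. A \emph{UIP} is a literal on every path from the last decision to the conflict, and the \emph{first} UIP is the one assigned last. The \emph{conflict side} consists of the conflict and those of its ancestors that were assigned after the first UIP. The learned clause consists of the negations of the literals outside the conflict side that have an edge into it. As in~\cite{svg}, it is not minimized, and it keeps its literals of level $0$.
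\item \textbf{Restarts and deletion.} The solver restarts after every conflict and deletes no clauses. A \emph{round} is the part of the run from an empty trail to the next conflict.
\end{itemize}

\subsection{DIMACS Representation and Pre-processing}

The tie-breaking rule needs the row and column of each variable. The pre-processor of~\cite{svg} recovers them from any DIMACS representation in polynomial time. Number the $n$ all-positive clauses arbitrarily. The column of a variable is the number of the all-positive clause containing it, and its row is the column of its partner in an antisymmetry clause. This gives the original labels up to a permutation of $\{1,\dots,n\}$, which leaves $OP_n$ unchanged. The order of the clauses in the file, and of the literals within them, affects only the order of visits, which we have left arbitrary.

\section{Main Result}

We first record what we need about VSIDS.

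\begin{lemma}[\textbf{Sweep Lemma}]
Suppose that all clauses learned so far are column clauses, that $E(s,h)$ is among them, and that all those learned after it belong to column $s$. Then the branching order begins with the variables of $E(s,h)$, by increasing row.
\end{lemma}

\begin{proof}
Say that $a$ clauses were learned after $E(s,h)$. Each variable of $E(s,h)$ has score at least $\delta^a$. A variable outside column $s$ has score at most a finite sum $\delta^{a+1}+\delta^{a+2}+\cdots$, which is less than $\delta^a$. Inside column $s$, a learned clause that contains a variable also contains those in smaller rows. So scores do not increase with the row, and ties go to the smaller row.
\end{proof}

\begin{theorem}[Samar, Vinyals and Ganesh~\cite{svg}]\label{thm:main}
Let $n\ge 6$. On $OP_n$, the solver of Section~\ref{sec:config} learns precisely the following clauses, in the order listed, and then derives UNSAT without a further decision.
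\[
\begin{array}{ll}
\textbf{Head} & E(1,n-1),\ E(1,n-2);\\[3pt]
\textbf{Descending Cascade} & E(j,n-1),\ E(j,n-2),\ \dots,\ E(j,j)\quad\text{for } j=n-2,\dots,2;\\[3pt]
\textbf{Tail} & E(1,n-3),\ \dots,\ E(1,3).
\end{array}
\]
\end{theorem}

For example, for $n=6$ the pairs $(j,m)$ of the learned clauses $E(j,m)$ are
\[
(1,5),(1,4);\quad (4,5),(4,4);\quad (3,5),(3,4),(3,3);\quad (2,5),(2,4),(2,3),(2,2);\quad (1,3).
\]

The proof rests on the following kind of trail, which we will see in every round.

\begin{definition}[\textbf{Primed Trail}]
Let $t<m$, and let $E(t,m)$ be the shortest clause of column $t$ in the database. A trail that falsifies no clause is \emph{primed for $(t,m)$} if:
\begin{enumerate}
\item the assigned variables of column $t$ are those of $E(t,m-1)$, and they are false;
\item outside column $t$, either nothing is assigned, or there is a true variable $P_{t,s}$ with $s<m$, called the \emph{link}, and all other assigned variables are false and lie in column $s$, in rows less than $m$;
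\item at least one literal is waiting, and all waiting literals lie in column $t$.
\end{enumerate}
\end{definition}

\begin{lemma}[\textbf{Copy Lemma}]
From a trail primed for $(t,m)$, propagation first appends $P_{m,t}$, with reason $E(t,m)$. By the end of processing $P_{m,t}$, it has further appended exactly
\[
\neg P_{i,m}\ \text{ with reason } A(i,m,t)\quad\text{for each } i<m,
\]
and also $P_{m,s}$ if there is a link $P_{t,s}$. No clause of the database other than $E(m,m)$ is falsified in this period.
\end{lemma}

If $E(m,m)$ is in the database, the conflict may come before $P_{m,s}$ is appended. This will not matter.

\begin{proof}
As long as only the listed literals have been appended, every false variable lies in a row less than $m$, and every true variable except the link lies in row $m$.

Processing a waiting literal $\neg P_{i,t}$ visits the clauses of column $t$ and the clauses $A(i,j,t)$. Of the former, only $E(t,m)$ can be unit, since any longer one contains both $P_{m,t}$ and $P_{m+1,t}$. Of the latter, only $A(i,m,t)$ can be unit, since row $i\notin\{t,m\}$ has no true variable and column $t$ has none except $P_{m,t}$. So the first waiting literal yields $P_{m,t}$, and whatever else the waiting literals yield is on our list and is queued behind $P_{m,t}$.

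Processing $P_{m,t}$ visits the clauses $A(i,m,t)$ and the clauses $A(m,t,k)$ with $k\ne m$. For $i<m$, including $i=t$, the clause $A(i,m,t)$ yields $\neg P_{i,m}$ if it has not done so already. For $i>m$ it has two unassigned variables. Since row $m$ has no false variable, $A(m,t,k)$ is unit only if $P_{t,k}$ is the link, and then it yields $P_{m,s}$.

The only order clause that can have both negated variables true is $A(m,t,s)$, and $P_{m,s}$ is not false. The newly false variables are those of $E(m,m)$, and the rest of column $m$ is unassigned, so no other column clause is falsified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the solver has learned a proper initial segment of the list, and write the next clause on the list as $E(t,m-1)$. Then $t<m$, and $E(t,m)$ is the shortest clause of column $t$ in the database. We show that the next round reaches a trail primed for $(t,m)$, then a conflict, and then learns $E(t,m-1)$.

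\medskip\noindent\textbf{Step 1: priming.}
\emph{The round reaches a trail primed for $(t,m)$ in which exactly one variable of column $t$ is assigned at the current level, and this level is positive.}

Two observations control all propagation up to that point. First, no clause of a column is unit or falsified while the shortest one is satisfied or has two unassigned variables. The only one-literal clause on the list is $E(2,2)=P_{1,2}$, so columns with no assigned variable contribute nothing else. Second, order clauses do nothing while no variable is true, and
\begin{quote}
$(*)$ if $P_{t,s}$ is the only true variable and all false variables lie in columns $s$ and $t$, then the order clauses do nothing but copy the false entries of column $s$ to column $t$.
\end{quote}
Indeed, the clauses $A(i,t,s)$ perform this copy, and every other clause containing $\neg P_{t,s}$ is some $A(t,s,k)$ with two unassigned variables in a third column $k$.

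Suppose that this is the first round, or that the preceding learned clause also belongs to column $t$. Before the Tail, level $0$ is empty. In the Tail, where $t=1$ and $m\ge4$, it consists of the link $P_{1,2}$ and its consequence $\neg P_{2,1}$. By the Sweep Lemma, or by tie-breaking in the first round, the solver now decides the unassigned variables of $E(t,m-1)$, of which there is at least one. By the two observations, nothing propagates between these decisions. The last of them primes the trail.

Otherwise the preceding learned clause belongs to a column $s\ne t$, and we call the round a \emph{switch}. According to the list, $(s,t,m)$ is
\[
(1,\,n-2,\,n),\qquad (j,\,j-1,\,n)\ \text{ with } 3\le j\le n-2,\qquad\text{or}\qquad (2,\,1,\,n-2).
\]
In each case the preceding clause is $E(s,h)$ with $h=\max(s,t)<m-1$, and its last variable is $P_{t,s}$. Only clauses of column $s$ have been learned since $E(s,n-1)$, so by the Sweep Lemma the decisions run down column $s$, as far as row $n-1$ if necessary. Once its other variables are false, $E(s,h)$ propagates the link $P_{t,s}$, which satisfies all clauses of column $s$. (For $E(2,2)$ this happens at level $0$.) By $(*)$, rows $1,\dots,h$ of column $t$ become false, and each further decision $\neg P_{i,s}$, for $i=h+1,\dots,m-1$, yields just its copy $\neg P_{i,t}$. Until the last copy, $E(t,m)$ has two unassigned variables. So the trail is primed once $\neg P_{m-1,s}$ has been processed, with $P_{m-1,t}$ the only variable of column $t$ at the current level.

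\medskip\noindent\textbf{Step 2: the conflict.}
Apply the Copy Lemma. If $m\ne n-1$, then $E(m,m)$ is in the database: it is an initial clause if $m=n$, and if $m\le n-2$ it comes before $E(t,m-1)$ on the list. It is therefore the conflict clause.

If $m=n-1$, then the round is neither a switch nor in the Tail, so there is no link. Column $n-1$ has no learned clause, so no conflict occurs yet. The waiting literals are now the $\neg P_{i,n-1}$ with $i<n-1$, and the trail is primed for $(n-1,n)$, with link $P_{n-1,t}$. A second application of the Copy Lemma makes $E(n,n)$ the conflict clause.

\medskip\noindent\textbf{Step 3: the learned clause.}
Let $P_{r,t}$ be the variable of column $t$ assigned at the current level in Step~1. Let $R$ consist of the conflict and those of its ancestors that were appended in Step~2. By the reasons given in the Copy Lemma, the literals outside $R$ with an edge into $R$ are exactly the negations of the variables of $E(t,m-1)$; see Figure~\ref{fig:graph}. Among these only $\neg P_{r,t}$ is at the current level, so it is a UIP. No later literal is a UIP, because the two paths
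\begin{align*}
&\neg P_{r,t}\to\neg P_{r,m}\ [\to\neg P_{r,n}]\to\text{conflict},\\
&\neg P_{r,t}\to P_{m,t}\to\neg P_{t,m}\ [\to\neg P_{t,n}]\to\text{conflict}
\end{align*}
share only their endpoints. (The bracketed steps are present when $m=n-1$.) Hence $R$ is the conflict side, and the solver learns $E(t,m-1)$. This completes the induction.

\medskip
Once the whole list has been learned, propagation at level $0$ gives $P_{1,2}$, then $\neg P_{2,1}$, and then $P_{3,1}$ by $E(1,3)$. Copying column $1$ to column $3$ falsifies the learned clause $E(3,3)$, so the solver derives UNSAT.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, lit/.style={draw, rounded corners, inner sep=4pt}]
\node[lit] (it) at (0,1.2) {$\neg P_{i,t}$};
\node[lit, draw=red, dashed] (rt) at (0,-1.2) {$\neg P_{r,t}$};
\node[lit] (mt) at (3,0) {$P_{m,t}$};
\node[lit] (im) at (6,1.2) {$\neg P_{i,m}$};
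\node[lit] (tm) at (6,0) {$\neg P_{t,m}$};
\node[lit] (rm) at (6,-1.2) {$\neg P_{r,m}$};
\node[lit] (c) at (9,0) {conflict};
\draw[->] (it) -- (mt);
\draw[->] (it) -- (im);
\draw[->] (mt) -- (im);
\draw[->] (mt) -- (rm);
\draw[->] (im) -- (c);
\draw[->, very thick] (rt) -- (rm);
\draw[->, very thick] (rm) -- (c);
\draw[->, very thick] (rt) -- (mt);
\draw[->, very thick] (mt) -- (tm);
\draw[->, very thick] (tm) -- (c);
\draw[red, dashed] (1.4,1.7) -- (1.4,-1.7);
\end{tikzpicture}
\caption{The implication graph, with the first UIP and its cut dashed and the two disjoint paths in bold. The index $i$ ranges over the rows less than $m$ other than $r$ and $t$. For $m=n-1$, a second copy, into column $n$, precedes the conflict.}
\label{fig:graph}
\end{figure}

\begin{theorem}
For $n\ge6$, the solver refutes $OP_n$ in polynomial time, with exactly $\binom n2-3$ conflicts before the final one at level $0$.
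\end{theorem}

\begin{proof}
The list consists of the $\binom n2$ expressions $E(j,m)$ with $1\le j\le m\le n-1$, except for $E(1,1)$, $E(1,2)$ and $E(n-1,n-1)$. Each round assigns at most $n(n-1)$ variables and works with $O(n^3)$ clauses.
\end{proof}

\begin{corollary}\label{cor:sep}
On the formulas $OP_n$, this deterministic CDCL solver is exponentially faster than any solver that is polynomially equivalent to tree-like resolution, including DPLL with optimal branching.
\end{corollary}

\begin{proof}
Every tree-like resolution refutation of $OP_n$ has size $2^{\Omega(n)}$~\cite{bg}, while the CDCL solver runs in time polynomial in $n$.
\end{proof}

\section{Correctness}

No separate completeness check is needed for Figure~\ref{fig:graph}. The two observations in Step~1 account for all propagations before the trail is primed, and the Copy Lemma examines every clause visited afterwards, whatever the order of visits.

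We did use the convention of~\cite{svg} that literals are processed in trail order. Some such convention is necessary for the exact list. In the third round, a solver free to propagate in any order could derive $P_{n,1}$ from $P_{n,n-2}$ and the link $P_{n-2,1}$, and then obtain $\neg P_{1,n}$ from $P_{n,1}$. The link, which is assigned at an earlier level, would then have an edge into the conflict side, and $\neg P_{n-2,1}$ would appear in the learned clause.

\section{Conclusions}

Every clause that this solver learns on the Ordering Principle comes from the same event: a column is falsified up to the last variable of its shortest clause, and is then copied into a column that cannot accommodate it. The Head, the Descending Cascade and the Tail differ only in how the first column is filled, either by decisions or through a link. Our argument still relies on restarts and on the tie-breaking rule, and it does not settle the question from~\cite{svg} of whether restarts can be dropped.

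\end{document}
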